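\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bU}{\mathbf U}
\newcommand{\bL}{\mathbf L}
\newcommand{\tA}{\tilde{\mathbf A}}
\newcommand{\tD}{\tilde{\mathbf D}}
\newcommand{\tE}{\tilde{\mathbf E}}
\newcommand{\CK}{\mathcal K}
\newcommand{\I}{\mathrm I}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\discr}{discr}

\title[Periodic sharpness of Miyaoka's bound: the optimal range]
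{Periodic sharpness of Miyaoka's bound:\\ the optimal range and positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the largest number of smooth rational curves of degree $d>1$ on a
$K3$-surface of degree $2n\ge91d^2$ over any algebraically closed field of
characteristic $p\ne2,3$ (Theorem~\ref{thm.main}). Degtyarev and Rams found this
number for complex surfaces and $n\gg d$. The range is optimal: their formula
fails in degree $91d^2-1$ for every odd~$d$ (Theorem~\ref{thm.sharp}). In positive
characteristic the formula changes only if $p\mid d$ or $p=5,7,11$.
\end{abstract}

\maketitle

\section{Introduction}

Counting rational curves of a given degree on a projective $K3$-surface is hard
when the degree of the surface is small, but the counts stabilize as it grows.
Miyaoka~\cite{Miyaoka} showed that a complex $K3$-surface of degree $2n>100d^2$
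has at most $24$ rational curves of degree~$d$ and asked how sharp this bound is.

Fix an algebraically closed field $\Bbbk$ of characteristic $p\ge0$, $p\ne2,3$.
Let $M(2n,d)$ be the maximal number of \emph{smooth} rational curves of degree~$d$
on a $K3$-surface over~$\Bbbk$ with a very ample polarization of degree~$2n$.
Rams and Sch\"utt (\cite[Theorem~1.1]{RS24} and \cite[Theorem~1.1]{RSconics})
proved that
\begin{align}
M(2n,d)&\le24&&\text{if $2n>84d^2$},\label{eq.upper}\\
M(2n,d)&\ge24&&\text{if $nd$ is even, $d>1$, and $n\ge2d(2d+3)-2$}.\label{eq.lower}
\end{align}
Lines on complex surfaces were treated by Degtyarev~\cite{Degt}. For $\Bbbk=\C$
and $d>1$, Degtyarev and Rams \cite[Theorem~1.1]{DR} showed that $M(2n,d)$ is
eventually periodic in~$n$ and found its values. They give no threshold for~$n$,
and they ask in \cite[\S\,1]{DR} what happens in characteristic $p\ge5$.

The present paper settles both points. Below, $\nu_q$ is the $q$-adic valuation.

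\begin{theorem}[see \S\ref{proof.main}]\label{thm.main}
Let $d>1$ and $2n\ge91d^2$. If $nd$ is even or $n\equiv d^2\bmod3$, then
$M(2n,d)=24$. Otherwise, $M(2n,d)=22$ if at least one of the following conditions
holds, and $M(2n,d)=21$ if none does:
\begin{itemize}
\item[(a)] $p\ne5$, $2n\equiv4d^2\bmod5$, and each prime $q$ with
$\nu_q(n)<\nu_q(d)$ satisfies
\[
q^{\nu_q(n)}\equiv\begin{cases}1\bmod4,&\text{if $q\ne p$},\\
3\bmod4,&\text{if $q=p$};\end{cases}
\]
\item[(b)] $p=5$ and $n+d^2+5(x^2+xy+y^2)\equiv0\bmod5d$ for some $x,y\in\Z$;
\item[(c)] $p=7$ and $4n+d^2+7x^2\equiv0\bmod7d$ for some $x\in\Z$;
\item[(d)] $p=11$ and $n\equiv0\bmod11d$.
\end{itemize}
\end{theorem}

For $p=0$ this is the formula of~\cite{DR}, and that formula persists if $p\ge13$
and $p\nmid d$. It does not persist for all~$d$, however large $p$ is. For
example, if $d=p$, condition~(a) forces $p\mid n$, which is not required
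over~$\C$.

The range in Theorem~\ref{thm.main} cannot be enlarged.

\begin{theorem}[see \S\ref{proof.sharp}]\label{thm.sharp}
Let $d>1$ be odd and $2n=91d^2-1$. Then $M(2n,d)\ge22$. On the other hand, the
formula of Theorem~\ref{thm.main} returns $21$, except possibly when $p=7$ and
$d\equiv\pm3\bmod7$.
\end{theorem}

Thus, for $p\ne7$ and \emph{each} odd $d>1$, the last degree in which the formula
fails is exactly $91d^2-1$. This agrees with the computer-aided result
of~\cite{Degt} that the asymptotic count of lines on complex surfaces is valid
for $2n>90$. The proof of Theorem~\ref{thm.main} also describes the large
configurations.

\begin{corollary}[see \S\ref{proof.main}]\label{cor.main}
Let $nd$ be odd and $2n\ge91d^2$. If a $K3$-surface of degree $2n$ has at least
$22$ smooth rational curves of degree~$d$, they are fiber components of one
elliptic pencil. If there are $24$ of them, they form the configuration $8\tA_2$.
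\end{corollary}

The division of graphs into elliptic, parabolic and hyperbolic ones, and the use
of the Hodge index theorem against the latter, come from~\cite{Degt}. The idea of
producing sections by a rank count is from~\cite{RS24}, and the extremal graphs in
characteristic~$0$ are those of \cite{Degt,DR}. We add two tools. The first is an
Arf invariant argument which, for $nd$ odd, restricts sets of disjoint curves. It
disposes of the hyperbolic graphs and of all pencils of even degree, uniformly
in~$p$. The second is the congruence~\eqref{eq.cong}, which governs all remaining
pencils and also makes sense at the prime~$p$. The results of~\cite{DR} are not
used, and neither is a computer.

Section~\ref{S.prelim} collects the background and the parity argument.
Hyperbolic graphs are excluded in \S\ref{S.hyp}, pencils are studied in
\S\ref{S.even} and \S\ref{S.odd}, and the statements above are deduced in
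\S\ref{S.proof}.

\begin{remark}
We do not claim that the threshold is optimal for an even~$d$. The assumption
$p\ne2,3$ is necessary, since quasi-elliptic pencils give $40$ and $30$ curves,
respectively, in arbitrarily high degree, see~\cite{RS24}.
\end{remark}

\section{Preliminaries}\label{S.prelim}

\subsection{Lattices}\label{s.lattices}
Root lattices are negative definite, a \emph{root} is a vector of square $-2$, and
$\bU$ is the hyperbolic plane. We put $\Lambda:=2\bE_8\oplus2\bU$ and
$\bL:=\bU\oplus\Lambda$. For a lattice~$L$, we write $L(a)$ for $L$ with the form
multiplied by~$a$, and $L_q:=L\otimes\Z_q$. For the discriminant form
$\discr L:=L^\vee\!/L$ and for gluing, see~\cite{Nikulin}.

Let $q$ be an odd prime. We use two standard facts \cite[\S\S\,91, 92]{OMeara}.
First, a unimodular $\Z_q$-lattice is determined by its rank and determinant. If
its rank is at least~$3$, it splits off $\bU_q$ and so represents all of~$\Z_q$.
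Second, a \emph{maximal} integral $\Z_q$-lattice, i.e., one with anisotropic
discriminant form, represents every $q$-adic integer represented by its ambient
quadratic space.

\subsection{$K3$-surfaces}
Let $X$ be a $K3$-surface over~$\Bbbk$. The following facts are known;
see~\cite{Huybrechts} unless another reference is given.
\begin{itemize}
\item[(K1)] For a prime $q\ne p$, the lattice $\NS(X)_q$ is primitive in
$H^2(X,\Z_q(1))\cong\bL_q$.
\item[(K2)] Either $\rank\NS(X)\le20$, or $p>0$ and $X$ is \emph{supersingular}:
$\rank\NS(X)=22$ and $\discr\NS(X)\cong(\Z/p)^{2\sigma}$. There is a unique even
hyperbolic lattice of rank~$22$ with discriminant group $(\Z/p)^2$, and it occurs
as $\NS(X)$.
\item[(K3)] If $p>0$ and $\rank\NS(X)=20$, then $\NS(X)_p$ is unimodular
\cite[Lemma~3.1]{Jang}.
\item[(K4)] Let $P\subset\bL$ be a primitive positive definite sublattice of
rank~$2$. If $p=0$, or if $p>0$ and $P_p\cong\bU_p$, then $P^\perp\cong\NS(X)$ for
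some $X$ over~$\Bbbk$ (see \cite[Lemma~3.4]{Jang} for $p>0$).
\item[(K5)] An ample class $h$ with $h^2\ge10$ is very ample unless
$h\cdot e\in\{1,2\}$ for some $e\in\NS(X)$ with $e^2=0$, see~\cite{SD}.
\end{itemize}

\subsection{Graphs and pencils}
Let $h$ be very ample, $h^2=2n$, and put $H:=h/d$. The \emph{Fano graph}
$\Gamma:=\Fn^d(X,h)$ has the smooth rational curves of degree~$d$ as vertices,
with $u\cdot v$ edges between $u$ and~$v$. It is \emph{elliptic},
\emph{parabolic} or \emph{hyperbolic} according as the form on $\Z\Gamma$ is
negative definite, negative semidefinite and degenerate, or indefinite. An
elliptic graph has at most $21$ vertices.

An induced affine Dynkin diagram $\Sigma\subset\Gamma$ supports a fiber
$k=\sum n_vv$ of an elliptic pencil. We call $f:=H\cdot k=\sum n_v$ the
\emph{degree} of~$\Sigma$ and of the pencil. It equals $r+1$ for $\tA_r$, $2r-2$
for $\tD_r$, and $12,18,30$ for $\tE_6,\tE_7,\tE_8$. The form on $k^\perp$ is
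negative semidefinite, and $\Gamma$ is parabolic if and only if
$\Gamma\subset k^\perp$.

A reducible fiber is \emph{complete} if $H\cdot v=1$ for all its components~$v$.
All complete fibers have degree~$f$; we denote their number by~$s$. The
\emph{rank} of a fiber is the number of its components minus one. If $\mu\le20$ is
the total rank of all fibers, then
\begin{equation}\label{eq.count}
|\Gamma\cap k^\perp|\le\mu+s.
\end{equation}

\begin{lemma}\label{lem.Szpiro}
If the pencil has a fiber of type $\I_b$ or $\I_b^*$ with $b\ne0$ in~$\Bbbk$, then
$\mu\le18$.
\end{lemma}

\begin{proof}
The Jacobian pencil has the same fiber types. Its $j$-map has a pole of
order~$b$, so it is non-constant and separable. The discriminant has degree $24$
and the conductor has degree $24-\mu$. Szpiro's inequality
$\deg\Delta\le6(2g-2+\deg N)$ for separable~$j$ (see~\cite{PS}) reads
$24\le6(22-\mu)$.
\end{proof}

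In the next two lemmas, $k$ is the fiber class of an elliptic pencil, and no
ampleness is assumed.

\begin{lemma}\label{lem.Hodge}
Let $H\in\NS(X)\otimes\Q$ and $f:=H\cdot k>0$. For a smooth rational curve $C$
with $x:=C\cdot k>0$, one has
\begin{equation}\label{eq.multi}
H^2\le2(f/x)^2+2(f/x)\,H\cdot C.
\end{equation}
Let $r$ be the total rank of the complete fibers, and let $\pi$ be the projection
of $(k^\perp\!/k)\otimes\Q$ to the orthogonal complement of their components. If
$x=1$, then
\begin{equation}\label{eq.section}
H^2=2f^2+2f\,H\cdot C-\tfrac1{12}f(f+1)\,r+\pi(H-fC)^2.
\end{equation}
\end{lemma}

\begin{proof}
The vector $u:=H-(f/x)C$ lies in $k^\perp$, and \eqref{eq.multi} says that
$u^2\le0$. Let $x=1$. In a complete fiber of rank~$r'$, the components disjoint
from~$C$ form a Dynkin diagram with Coxeter number~$f$, and $u$ has product~$1$
with each of them. So $u$ projects, up to sign, to the Weyl vector of this diagram,
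whose square is $-f(f+1)r'/12$.
\end{proof}

\begin{lemma}\label{lem.ample}
Let $h\in\NS(X)$ satisfy $h^2>72d^2$ and $h\cdot k=fd$ with $3\le f\le12$. If $h$
is positive on all fiber components and all sections, then it is very ample.
\end{lemma}

\begin{proof}
By \eqref{eq.multi} with $H=h/d$, the class $h$ is also positive on the smooth
rational curves with $x\ge2$. Hence it is ample. Let $e$ be as in~(K5). The Hodge
index theorem for $h$ and $fd\,e+(h\cdot e)k$ gives $h^2(e\cdot k)\le4fd$. Hence
$e\cdot k=0$ and $e\in\Z k$, which contradicts $h\cdot k>2$.
\end{proof}

\subsection{Parity}

\begin{lemma}\label{lem.Arf}
Let $n$ be odd, and let $x_1,\dots,x_j\in\NS(X)$ be pairwise orthogonal classes
with $h\cdot x_i\equiv\frac12x_i^2\bmod2$. Then their span in $\NS(X)/2$ has
dimension at most $10$.
\end{lemma}

\begin{proof}
By (K1), $\NS(X)/2$ embeds into the $22$-dimensional symplectic space $\bL/2$. On
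this space, the quadratic form $\varphi(x):=\frac12x^2$ has Arf invariant~$0$.
Hence the form $\varphi(x)+h\cdot x$ has Arf invariant $\varphi(h)=1$, and it
cannot vanish on a subspace of dimension~$11$. It does vanish on the span of
the~$x_i$.
\end{proof}

A set of disjoint smooth rational curves is \emph{even} if its sum lies in
$2\NS(X)$. A non-empty even set has $j=8$ or $16$ elements (Nikulin
\cite{Nikulin.Kummer}). The argument works for $p\ne2$: the double cover branched
over the set blows down to a surface with trivial canonical class and
$\chi(\mathcal O)=4-j/4$, and this number must be $2$ or~$0$.

\begin{corollary}\label{cor.Arf}
Let $nd$ be odd, and let $Q\subset\Gamma$ be an independent set, i.e., a set of
disjoint curves. Then $|Q|\le12$. If $|Q|=11$, then $Q$ contains an even set of
eight curves. If $|Q|=12$, then $Q$ splits into quadruples $Q_1,Q_2,Q_3$ such that
all $Q_i\cup Q_j$, $i\ne j$, are even.
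\end{corollary}

\begin{proof}
We may assume that $|Q|\le13$. By Lemma~\ref{lem.Arf}, the even subsets of~$Q$
form a binary code of dimension at least $|Q|-10$. All its non-zero words have
weight~$8$. Such a code of dimension $1$, $2$ or $3$ has support of size $8$, $12$
or $14$, respectively, and in dimension~$2$ it is as stated.
\end{proof}

\section{Hyperbolic graphs}\label{S.hyp}

This section is devoted to the following statement.

\begin{proposition}\label{prop.hyp}
If $nd$ is odd, $2n>91d^2$, and $\Gamma$ is hyperbolic, then $|\Gamma|\le21$.
\end{proposition}

Throughout the section we assume, to the contrary, that $nd$ is odd, $H^2>91$,
$\Gamma$ is hyperbolic, and $|\Gamma|\ge22$.

\subsection{The shape of the graph}

\begin{lemma}\label{lem.local}
The graph $\Gamma$ is simple and has no cycles of length less than~$9$. All
valencies are at most~$3$, and any two trivalent vertices are at distance at
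least~$3$.
\end{lemma}

\begin{proof}
If $u\cdot v\ge3$, the Hodge index theorem for $u+v$ gives $H^2\le2$. Hence it
suffices to show that $\Gamma$ has no affine subdiagram $\Sigma$ of degree $f\le8$
or of type $\tD_6$. Given such a~$\Sigma$, the set $S:=\Gamma\smallsetminus k^\perp$
is not empty, and \eqref{eq.multi} gives $f/x>6$ for each of its elements. Thus
$f\ge7$ and $S$ consists of sections.

Pick $C_1,\dots,C_t\in S$. The vectors $u_i:=\pi(H-fC_i)$ have equal squares
by~\eqref{eq.section}. For $i\ne j$,
\[
-(u_i-u_j)^2=-f^2\,\pi(C_i-C_j)^2\ge f^2(4-c),
\]
where $c$ is the sum, over the complete fibers, of the largest local contributions
to the height pairing. These are $2$, $\frac54$, $\frac32$ for $\tA_7$, $\tD_5$,
$\tD_6$, see~\cite{SS}. Since $-\sum_{i<j}(u_i-u_j)^2\le-t^2u_1^2$, we obtain
\begin{equation}\label{eq.sections}
H^2\le\frac{f(f+1)(24-r)}{12}-\frac{t-1}{2t}\,f^2(4-c).
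\end{equation}
Taking $t=1$, we get $H^2\le84$ if $f=7$, if $f=8$ and $r\ge10$, or if $f=10$ and
$r\ge15$.

In the other cases $\Sigma$ is a fiber of type $\I_8$, $\I_1^*$ or $\I_2^*$, so
$|S|\ge4-s$ by \eqref{eq.count} and Lemma~\ref{lem.Szpiro}. The diagrams of
degree~$8$ are $\tA_7,\tD_5$, and those of degree~$10$ are $\tA_9,\tD_6$. This
leaves the following sets of complete fibers, to which we apply
\eqref{eq.sections} with $t=4-s$:
\[
\tA_7\text{ or }\tD_5\colon\ H^2\le114-\tfrac{128}3;\qquad
\tD_6\colon\ H^2\le165-\tfrac{250}3;\qquad
2\tD_6\colon\ H^2\le110-25.
\]
All three bounds are less than $91$.
\end{proof}

The constant $91$ comes from the next lemma.

\begin{lemma}\label{lem.555}
No vertex of $\Gamma$ is the origin of three paths of length~$4$ that start with
different edges.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.local}, three such paths form a set $Y$ of $13$ distinct
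vertices, and any further edge within $Y$ joins two ends. Let $z$ be the
combination of these vertices with the coefficients
\[
\tfrac{35}2,\quad12,\quad\tfrac{15}2,\quad4,\quad\tfrac32
\]
at distance $0,1,2,3,4$ from the origin. Then $H\cdot z=\frac{185}2$. If there are
no further edges, then $z\cdot v=1$ for all $v\in Y$ and $z^2=\frac{185}2$. A
further edge would give $z^2\ge97$ and $H^2\le(H\cdot z)^2/z^2<89$.

Thus $w:=H-z$ is orthogonal to $Y$, and $H^2=\frac{185}2+w^2$. It suffices to show
that $w^2\le-\frac32$. Let $k$ be the class of $\tE_6\subset Y$. By
Lemma~\ref{lem.local}, all vertices $v\notin Y$ lie in $k^\perp$. So does~$w$, and
the Cauchy--Schwarz inequality applies.

If $z\cdot v\ge3$ for some $v\notin Y$, then $|w\cdot v|\ge2$ and $w^2\le-2$.
Otherwise, every vertex adjacent to~$Y$ is adjacent to an end, so there are at
most six such vertices. As $22-13-6=3$, there are three vertices $v\notin Y$ with
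$z\cdot v=0$. Their sum $y$ satisfies $w\cdot y=3$ and $y^2\ge-6$, whence
$w^2\le-\frac32$.
\end{proof}

By Lemmas~\ref{lem.local} and~\ref{lem.555}, each trivalent vertex has a
\emph{tail}: an attached path of one, two or three vertices, of which the last is
a leaf and the others are bivalent. Deleting one tail at each trivalent vertex
turns every component of~$\Gamma$ into a path or a cycle. A cycle of~$\Gamma$ is
not orthogonal to~$\Gamma$, so its component is hyperbolic, and there is only one
hyperbolic component. Therefore,
\begin{equation}\label{eq.shape}
\text{$\Gamma$ is a forest, or the disjoint union of a forest and one cycle with
tails.}
\end{equation}

\subsection{Independent sets}
Let $\alpha(G)$ be the maximal size of an independent set in a graph~$G$.

\begin{lemma}\label{lem.alpha}
One has $\alpha(\Gamma)\le11$.
\end{lemma}

\begin{proof}
Otherwise, Corollary~\ref{cor.Arf} gives a maximal independent set
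$Q=Q_1\cup Q_2\cup Q_3$. Any other vertex has between one and three neighbors
in~$Q$, and its numbers of neighbors in the three quadruples have the same parity.
Hence it is either a \emph{link}, with two neighbors in one quadruple, or a
\emph{hub}, with one neighbor in each. By Lemma~\ref{lem.local}, no two vertices
outside~$Q$ are adjacent.

Regard the links as the edges of graphs $G_i$ on the sets~$Q_i$. These are forests
by Lemma~\ref{lem.local}. If there are $u$ hubs, there are at least $10-u$ links,
so $G_1,G_2,G_3$ have at most $u+2$ components in total. A tail of a hub is a whole
component of some~$G_i$. This component has at most two vertices and is adjacent to
no other hub. Hence at most two components are not tails, and one of the forests,
say~$G_3$, consists of tails only. It then has exactly $u$ components. It follows
that $u\ge2$ and that $G_1$ and $G_2$ are connected. By~\eqref{eq.shape} we have
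$u=2$, so both tails in~$G_3$ consist of three vertices of~$\Gamma$.

A neighbor of a hub is not trivalent. Hence, in each of the trees $G_1,G_2$, the
two hubs are attached to distinct leaves, and the distance between the hubs is at
least~$6$. The diagrams $\tE_6$ centered at the hubs are therefore orthogonal, and
so they are fibers of one pencil. This is impossible, since the end of a tail meets
only one of them.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.hyp}}
Call a set $E$ of vertices \emph{null} if every vertex has an even number of
neighbors in~$E$. Even sets are null. So, by Corollary~\ref{cor.Arf},
\begin{equation}\label{eq.null}
\text{each independent set of size $11$ in $\Gamma$ contains a null set of size
$8$.}
\end{equation}
To \emph{prune} a graph $G$ is to remove a leaf together with its neighbor. If
$G'$ is the result, then $\alpha(G)\ge\alpha(G')+1$. A null set $E\subset G$ cannot
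contain the neighbor of a leaf. It follows that $E\cap G'$ is null in~$G'$ and
determines~$E$.

Suppose that repeated pruning reduces $\Gamma$ to $\nu$ isolated vertices. Then
$11\ge\alpha(\Gamma)\ge\frac12(|\Gamma|+\nu)$, so $\alpha(\Gamma)=11$ and $\nu=0$.
But then $\Gamma$ has no non-empty null set, contradicting~\eqref{eq.null}. This
excludes forests, as well as cycles having a tail of one or three vertices.

By~\eqref{eq.shape}, it remains to consider $\Gamma=\Gamma_0\sqcup\Gamma_1$, where
$\Gamma_1$ is a forest and $\Gamma_0$ is a cycle $Z$ of length $f\ge9$ with $t\ge1$
tails of two vertices each. Prune these tails. We see that $\Gamma_0$ has a
non-empty independent null set only if $f$ is even. In that case there are two such
sets, each made of an alternating half of~$Z$ and the leaves of the tails attached
to that half.

Let $f$ be odd. Removing one vertex makes $\Gamma$ bipartite, so
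$\alpha(\Gamma)\ge11$. The null set given by~\eqref{eq.null} lies in $\Gamma_1$.
Adding four independent vertices of~$Z$ to it contradicts Lemma~\ref{lem.alpha}.

Let $f$ be even. Then $\Gamma$ is bipartite, and both color classes have $11$
vertices by Lemma~\ref{lem.alpha}. The forest $\Gamma_1$ prunes to the empty graph,
as otherwise $\alpha(\Gamma)>11$. So \eqref{eq.null} shows that both independent
null sets of $\Gamma_0$ have size~$8$. Hence each half of~$Z$ carries $8-f/2$
tails. Since $f\ge3t$, we get $(f,t)=(12,4)$ or $(14,2)$. Thus two tails are
attached at a distance~$l$, where either $l=3$, or $f=14$ and $l\in\{5,7\}$.

In the latter case, let $v,v'$ be the first vertices of the two tails, and let $k$
be the class of~$Z$. The vector $v-v'\in k^\perp$ has square $-4$. Its projection
to the span of $Z$ and the two leaves (modulo~$k$) has square $-l(14-l)/14-1<-4$,
which is absurd.

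If $l=3$, give the coefficient $12$ to the two trivalent vertices and $11$ to the
two vertices between them. Give the coefficients $7,3$ to the first two vertices of
each of the four outgoing branches. The resulting class $z$ has $H\cdot z=86$, and
$z\cdot v\ge1$ for all $v$ in its support. Hence $z^2\ge86$ and $H^2\le86$, a
contradiction. \qed

\section{Pencils of even degree}\label{S.even}

Let $\Gamma$ be parabolic with $|\Gamma|\ge22$. The \emph{defect} of a singular
fiber $\Phi$ is $\delta(\Phi):=e(\Phi)-|\Gamma\cap\Phi|$, where $e$ is the Euler
number. It is non-negative and vanishes only for complete fibers of type $\I_f$.
Besides,
\begin{equation}\label{eq.defect}
\sum\delta(\Phi)=24-|\Gamma|\le2.
\end{equation}

\begin{proposition}\label{prop.even}
If $nd$ is odd and $\Gamma$ is parabolic with $|\Gamma|\ge22$, then the degree $f$
of the pencil is odd.
\end{proposition}

\begin{proof}
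Let $f$ be even. Choose a simple component in each non-reduced fiber, and discard
it from~$\Gamma$ if it belongs there. By~\eqref{eq.defect} there are at most two
such fibers. The remaining graph is bipartite, and we claim that it has an
independent set $Q$ of size~$11$.

This is clear if at most one vertex is discarded. Otherwise, \eqref{eq.defect}
shows that all singular fibers are complete and all but two are of type~$\I_f$.
The diagrams $\bD_r$ and $\bE_7$ have independent sets with more than half of their
vertices. Hence the claim can fail only if the two non-reduced fibers are $2\tE_6$
or $2\tE_8$. Then $24=16+12j$ or $24=20+30j$ for an integer~$j$, which is
impossible.

Consider a non-trivial relation $\epsilon k+\sum_{v\in E}v\in2\NS(X)$, where
$\epsilon\in\{0,1\}$ and $E\subset Q$. As $k$ is primitive and $\NS(X)$ is even,
$|E|=4$ or~$8$. If $|E|=4$, half of this class is a root in $k^\perp$, hence an
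integral combination of fiber components. Then, as a divisor modulo~$2$, the sum
$\sum_{v\in E}v$ is a sum of whole fibers. This is impossible, since $Q$ misses a
simple component of each fiber.

Thus $|E|=8$. Two distinct relations would involve $12$ curves, so there is at most
one. Hence $k$ and $Q$ span a subspace of dimension at least $11$ in $\NS(X)/2$.
Since $h\cdot k$ is even, this contradicts Lemma~\ref{lem.Arf}.
\end{proof}

\section{Type $\tA_{f-1}$ pencils for odd $f$}\label{S.odd}

In this section $d$ and $f$ are odd, $m:=fd$, and $2n\ge91d^2$.

\subsection{The list of graphs}
Let $R$ be one of the root lattices in the table below, with a fixed basis of
simple roots. Let $\rho\in\frac12R$ be the vector whose product with each simple
root is~$1$. Let $\Gamma_R$ be the Dynkin diagram of~$R$ with each $\bA_{f-1}$
replaced by $\tA_{f-1}$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{clcc@{\qquad}|@{\qquad}clcc}
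f&R&|\Gamma_R|&-\rho^2&f&R&|\Gamma_R|&-\rho^2\\\hline
3&8\bA_2&24&16&5&4\bA_4\oplus2\bA_1&22&41\\
3&7\bA_2\oplus\bA_1&22&29/2&5&4\bA_4\oplus\bA_2&22&42\\
3&7\bA_2&21&14&7&3\bA_6\oplus\bA_1&22&169/2\\
3&6\bA_2\oplus3\bA_1&21&27/2&11&2\bA_{10}&22&220
\end{array}
\]
We call $\Gamma_R$ \emph{realizable} if it is an induced subgraph of $\Fn^d(X,h)$
for some $K3$-surface $(X,h)$ of degree $2n$ over~$\Bbbk$.

\begin{lemma}\label{lem.list}
Let $\Gamma$ be parabolic of odd degree~$f$, with $|\Gamma|\ge22$. Then $\Gamma$
contains one of the five graphs $\Gamma_R$ with $22$ vertices. If $f\ge7$, then
$p=f$.
\end{lemma}

\begin{proof}
By~\eqref{eq.count} we have $s\ge2$, so $f\le11$. An incomplete fiber contains at
most $f-1$ curves of~$\Gamma$. If its defect is~$1$, it is of type $\I_b$ with
exactly one component not in~$\Gamma$. Then $b<f$, so it contains at most $f-2$
curves of~$\Gamma$.

By~\eqref{eq.defect}, the incomplete fibers thus contain at most two curves
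of~$\Gamma$ if $f=3$, and at most six if $f=5$. This gives $s\ge7$ and $s=4$,
respectively, and the statement follows.

If $f\ge7$, then $s\le3$ and $\mu\ge19$. By Lemma~\ref{lem.Szpiro}, $p$ divides $b$
for each fiber $\I_b$. Hence $f=p\in\{7,11\}$ and no incomplete fiber has
defect~$1$. For $f=7$, at most six curves lie in incomplete fibers, so $s=3$.
\end{proof}

\subsection{The basic congruence}
Realizability is governed by the congruence
\begin{equation}\label{eq.cong}
\tau^2\equiv2n-d^2\rho^2\bmod m
\end{equation}
for a vector $\tau$ orthogonal to~$R$. Since $m$ is odd, denominators~$2$ are
harmless.

We start with necessity. Let $\Gamma_R\subset\Fn^d(X,h)$ and $|\Gamma_R|=22$. For a
prime $q\ne p$, put $L^q:=H^2(X,\Z_q(1))$. If $p>0$ and $f\ge5$, so that
$\rank\NS(X)\ge20$, also put $L^p:=\NS(X)_p$. Let $\Lambda^q:=k^\perp\!/k$, computed
in~$L^q$, and let $T^q$ be the orthogonal complement of $R$ in $\Lambda^q$. For
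$q\ne p$, we have $\Lambda^q\cong\Lambda_q$.

The primitive hull of $R_q$ in $\Lambda^q$ corresponds to an isotropic subgroup
$\CK_q\subset\discr R_q$, the \emph{kernel}. We have
\begin{equation}\label{eq.noroots}
\text{no non-zero class in $\CK_q$ is represented by a root in $R^\vee$.}
\end{equation}
Indeed, by~(K1) such a root would be algebraic, hence an integral combination of
fiber components. All fibers are reduced by the Euler number count, so $R$ is
spanned by part of a basis of the root lattice of the pencil. Therefore the root
lies in~$R$.

\begin{lemma}\label{lem.necessary}
For each prime $q\mid m$ for which $T^q$ is defined, \eqref{eq.cong} has a solution
$\tau\in T^q$ modulo $m\Z_q$.
\end{lemma}

\begin{proof}
If $k\cdot L^q=\Z_q$, then $k$ lies in an orthogonal summand $\bU_q$ of~$L^q$.
Otherwise, $q=p$ and $X$ is supersingular, by (K1)--(K3). In that case, choose
$u\in(L^p)^\vee$ with $u\cdot k=1$. Then $k$ and $pu\in L^p$ span a sublattice
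$\bU(p)_p$. Its dual is spanned by $k/p,u\in(L^p)^\vee$, so it is an orthogonal
summand.

In both cases the complement of the summand is $\Lambda^q$. Write $h=h_0+w$ with
$w\in\Lambda^q$. Since $h_0\cdot k=m$, we have $h_0^2\equiv0$. Hence $w^2\equiv2n$
and $w\cdot v\equiv d\bmod m$ for each simple root $v\in R$. The projection of $w$
to $R\otimes\Q_q$ is therefore $d\rho+m\lambda$ with $\lambda\in R_q^\vee$. As $q$
annihilates $\discr R_q$, both $d\rho$ and $m\lambda$ lie in~$R_q$. Thus
$\tau:=w-d\rho-m\lambda$ lies in $T^q$, and $w^2\equiv d^2\rho^2+\tau^2\bmod m$.
\end{proof}

\begin{lemma}\label{lem.sufficient}
The graph $\Gamma_R$ is realizable in each of the following two situations.
\begin{enumerate}
\item There is a $K3$-surface $X$ with $\NS(X)=\bU\oplus W$, the roots of $W$
span~$R$, and \eqref{eq.cong} has a solution $\tau\in R^\perp\subset W$.
\item There are an embedding $R\subset\Lambda$, a solution $\tau\in T:=R^\perp$
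of~\eqref{eq.cong}, and a primitive positive definite sublattice $P\subset T$ of
rank~$2$ such that the roots of $W:=P^\perp\subset\Lambda$ span~$R$. If $p>0$, we
also require that $P_p\cong\bU_p$ and $\tau\cdot P\subset m\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k,k'$ be a standard basis of~$\bU$. In $\bU\oplus W$, respectively in
$\bL=\bU\oplus\Lambda$, put
\[
w:=d(m+1)\rho+\tau,\qquad h:=mk'+\frac{2n-w^2}{2m}\,k+w.
\]
These vectors are integral, since $m$ is odd. We have $h^2=2n$, $h\cdot k=m$, and
$h\cdot(v-dk)=d$ for each simple root $v\in R$. In case~(2), the lattice
\[
P':=\bigl\{u-\tfrac1m(\tau\cdot u)k\bigm|u\in P,\ \tau\cdot u\in m\Z\bigr\}
\]
is primitive in~$\bL$ and orthogonal to $k$ and~$h$. It is isometric to a sublattice
of finite index in~$P$, and the index is prime to~$p$ if $p>0$. By~(K4),
$P'^\perp=\NS(X)$ for some~$X$. In both cases, $k^\perp\!/k=W$ in $\NS(X)$.

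Applying $\pm1$ and reflections, we may assume that $k$ is nef, hence the fiber
class of an elliptic pencil. For each summand $\bA_j$ of~$R$, take the roots $v-dk$
together with $k-\sum(v-dk)$, the latter being of degree $(f-j)d>0$. These vectors
form a basis of the affine root system in~$k^\perp$. After further reflections
fixing~$k$, they are the components of the reducible fibers.

Suppose that $h\cdot C\le0$ for a section~$C$. Then \eqref{eq.section} gives
$H^2\le2f^2-\frac1{12}f(f+1)r$. The right hand side is at most $50$ for $f\le5$, and
it equals $14$ for $f=7$ and $22$ for $f=11$. This contradicts $H^2\ge91$. By
Lemma~\ref{lem.ample}, $h$ is very ample, and $\Gamma_R\subset\Fn^d(X,h)$.
\end{proof}

By the Chinese remainder theorem, it suffices to find $\tau$ over $\Z_q$ for each
prime $q\mid m$.

The embeddings $R\subset\Lambda$ that we need come from complex elliptic
$K3$-surfaces with a section and with the following singular fibers:
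\begin{itemize}
\item $8\I_3$: a general quadratic base change of the Hesse pencil (for
$R=7\bA_2$, ignore one fiber);
\item $6\I_3+3\I_2$: the surface $y^2+axy+\frac1{27}(a^3-c^2)y=x^3$, where $a$ and
$c$ are general binary forms of degrees $2$ and~$3$;
\item $4\I_5+2\I_2$: the quadratic base change of the rational surface with fibers
$2\I_5+2\I_1$, branched at the two fibers~$\I_1$.
\end{itemize}
We call these embeddings \emph{standard}. For each of them, every root of $\Lambda$
in $R\otimes\Q$ lies in~$R$, so \eqref{eq.noroots} holds.

\subsection{Type $\tA_2$ pencils}

\begin{proposition}\label{prop.A2}
If $7\tA_2+\bA_1$ is realizable, then $n\equiv d^2\bmod3$. Furthermore, the
following graphs are realizable:
\[
8\tA_2\ \text{ if $n\equiv d^2$},\qquad
7\tA_2\ \text{ if $n\equiv2$},\qquad
6\tA_2+3\bA_1\ \text{ if $n\not\equiv2\bmod3$}.
\]
\end{proposition}

\begin{proof}
Let $R=a\bA_2\oplus b\bA_1$ be embedded in $\Lambda_3$ subject
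to~\eqref{eq.noroots}. The weight of a word of $\CK_3\subset(\Z/3)^a$ is divisible
by~$3$ and is not~$3$, so all non-zero words have weight~$6$. Hence $\dim\CK_3\le1$
for $a\le7$ and $\dim\CK_3\le2$ for $a=8$. The complement of $R$ has the form
$V_0\oplus V_1(3)$, with $V_0,V_1$ unimodular and
\[
\rank V_1=a-2\dim\CK_3\le20-2a-b.
\]
This forces $\dim\CK_3$ to attain its bound. We get $\rank V_1\ge4$ in all cases,
$V_0=0$ for $(a,b)=(8,0),(7,1)$, and $\rank V_0=1$ for $(a,b)=(7,0),(6,3)$.

In the last two cases, the image of $R$ in $\Lambda/3$ is the sum of $a+b$ copies
of the form $[1]$ and a radical of dimension $a-1$. Hence
\[
\Lambda/3\cong(a+b)[1]\oplus(a-1)(\bU/3)\oplus V_0/3,
\]
and $\det\Lambda=1$ gives $V_0/3\cong[(-1)^{a-1}]$. So the complement of $R$
represents exactly $3\Z_3$ in the first two cases, and
$3\Z_3\cup((-1)^{a-1}+3\Z_3)$ in the last two.

Modulo~$3$, the number $2n-d^2\rho^2$ equals $2(n-d^2)$ in the first two cases,
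$2(n+d^2)$ for $7\bA_2$, and $2n$ for $6\bA_2\oplus3\bA_1$. The first statement now
follows from Lemma~\ref{lem.necessary}. For the others, take the standard
embedding, and let $T:=R^\perp$. We have just seen that \eqref{eq.cong} is solvable
in~$T_3$. For $q\ge5$, the lattice $T_q$ is unimodular of rank at least~$4$, so it
represents all of~$\Z_q$.

It remains to choose $P$ in Lemma~\ref{lem.sufficient}(2). Among the positive
planes in $T\otimes\R$, those orthogonal to a root of $\Lambda\smallsetminus R$ form
a locally finite union of proper submanifolds. If $p>0$, the planes in
$T\otimes\Q_p$ that cut out a copy of $\bU_p$ in~$T_p$ form a non-empty open set. By
weak approximation on the Grassmannian, there is a rational positive plane that
avoids the former set and lies in the latter. Let $P$ be its intersection with~$T$.

If $p>0$, the complement of $P_p$ in $T_p$ is unimodular. Either it has rank at
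least~$3$, or $R=8\bA_2$, in which case it is isometric to $\bU_p$ because
$\det T=3^4$. So this complement contains a $p$-adic solution of~\eqref{eq.cong},
and we can arrange that $\tau\cdot P\subset m\Z_p$.
\end{proof}

\subsection{The pencil $4\tA_4+2\bA_1$}\label{s.A4}
Let $R$ be one of the two lattices with $f=5$. The shortest vectors in the non-zero
classes of $\discr\bA_4$ have squares $-\frac45$ and $-\frac65$. So a non-zero
isotropic word in $(\Z/5)^4$ has weight $2$ or~$4$, and weight~$2$ is excluded
by~\eqref{eq.noroots}. Hence
\begin{equation}\label{eq.K5}
\dim\CK_5\le1,\quad\text{and all non-zero words of $\CK_5$ have weight $4$.}
\end{equation}
If the ambient lattice is $\Lambda_5$, the complement of $R$ has rank~$2$. Then
$\dim\CK_5=1$, the form $\CK_5^\perp/\CK_5$ is a hyperbolic plane over $\Z/5$, and
\begin{equation}\label{eq.T5}
\text{the complement of $R$ in $\Lambda_5$ is isometric to $\bU(5)_5$.}
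\end{equation}

\begin{proposition}\label{prop.A4}
The graph $4\tA_4+2\bA_1$ is realizable if and only if condition~\textup{(a)} of
Theorem~\ref{thm.main} holds.
\end{proposition}

\begin{proof}
For the standard embedding, $T:=R^\perp$ is positive definite of rank~$2$, with
discriminant group $(\Z/10)^2$. Hence $T$ is the form $10(x^2+y^2)$. The congruence
\eqref{eq.cong} reads $\tau^2\equiv2n+d^2\bmod5d$. It is solvable in $T_5$ if and
only if $2n\equiv4d^2\bmod5$. For $q\mid d$, $q\ne5$, it is solvable in $T_q$ if and
only if $\nu_q(n)\ge\nu_q(d)$ or $q^{\nu_q(n)}\equiv1\bmod4$.

\emph{Necessity.} Suppose first that $p>0$ and $\rank\NS(X)=20$. Then $T^p=0$, and
$\Lambda^p$ is unimodular by~(K3). In view of~\eqref{eq.K5}, this implies $p\ne5$.
Lemma~\ref{lem.necessary} gives $\nu_p(n)\ge\nu_p(d)$.

Suppose next that $X$ is supersingular. Let $a<0$ be the square of a non-zero
vector of $R^\perp\subset k^\perp\!/k$, computed in $\NS(X)$. By Witt's theorem,
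$T^q\otimes\Q\cong T\otimes\Q_q$ for all $q\ne p$, so $a$ is a sum of two squares in
each of these fields~$\Q_q$. It is not one in~$\R$. By Hilbert reciprocity, it is
not one in $\Q_p$ either. Hence $p\equiv3\bmod4$ and, by density, all non-zero
values of $T^p$ have odd valuation. By Lemma~\ref{lem.necessary}, either
$\nu_p(n)\ge\nu_p(d)$ or $\nu_p(n)$ is odd.

Thus $p\ne5$, and the condition at $q=p$ holds. For odd $q\ne p$ we have
$T^q\cong T_q$, by \eqref{eq.T5} and \S\ref{s.lattices}. So
Lemma~\ref{lem.necessary} yields the rest of~(a).

\emph{Sufficiency.} If $p=0$ or $p\equiv1\bmod4$, apply
Lemma~\ref{lem.sufficient}(2) with $P=T$. In the latter case $T_p\cong\bU_p$,
and (a) forces $\nu_p(n)\ge\nu_p(d)$, so that $\tau=0$ is a solution at~$p$.

Let $p\equiv3\bmod4$, and put $T':=T(-p)$, cf.~\cite{Shimada}. For each prime
$q\ne p$, including $q=2$, the number $-p$ is the norm of a unit of
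$\Z[i]\otimes\Z_q$, so $T'_q\cong T_q$. We can therefore glue $T'$ to the primitive
hull of~$R$ along the $2$- and $5$-torsion of the discriminants. The result is an
even negative definite lattice $W$ with $\discr W\cong(\Z/p)^2$. By~(K2),
$\bU\oplus W$ is a N\'eron--Severi lattice.

Suppose that $W$ has a root not in~$R$. Its $T'$-component is a non-zero vector
$\frac1{10}(x,y)$ of square $-\frac p{10}(x^2+y^2)\ge-2$. So $x^2+y^2\le2$, and this
component has a non-zero class in $\discr T'_5$. The $R$-component then gives a
non-zero word of $\CK_5^\perp$, which has weight at least~$2$ by~\eqref{eq.K5}.
Hence the square of the root is at most $-\frac85-\frac7{10}<-2$, a contradiction.

Finally, $T'_p$ represents all $p$-adic integers of odd valuation. Thus (a) makes
\eqref{eq.cong} solvable in~$T'$, and Lemma~\ref{lem.sufficient}(1) applies.
\end{proof}

\subsection{Three supersingular pencils}

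\begin{proposition}\label{prop.ss}
The graph $4\tA_4+\bA_2$ is realizable if and only if condition~\textup{(b)} of
Theorem~\ref{thm.main} holds. For $p=7$, the graph $3\tA_6+\bA_1$ is realizable if
and only if \textup{(c)} holds. For $p=11$, the graph $2\tA_{10}$ is realizable if
and only if \textup{(d)} holds.
\end{proposition}

\begin{proof}
Consider the following elliptic $K3$-surfaces.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cllc}
p&\text{equation}&\text{singular fibers}&T\\\hline
5&y^2=x^3+x+t^{10}&4\I_5+\mathrm{IV}&\bA_2(5)\\
7&y^2=x^3+t^7x+1&3\I_7+\mathrm{III}&\bA_1(7)\\
11&y^2=x^3+x+t^{11}&2\I_{11}+\mathrm{II}&0
\end{array}
\]
Like the extremal surfaces of~\cite{Ito}, they are Frobenius pull-backs of rational
elliptic surfaces. Each of the latter has a single reducible fiber, $\tE_6$,
$\tE_7$ or $\tE_8$. So its narrow Mordell--Weil lattice is, up to sign, $\bA_2$,
$\bA_1$ or~$0$, see~\cite{SS}. Pull-back keeps sections narrow and multiplies
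heights by~$p$. Hence $\NS=\bU\oplus W$, where the roots of $W$ span~$R$ and
$R^\perp$ contains the lattice $T$ shown in the table. In particular, the three
surfaces are supersingular.

For $\tau\in T$, the congruence \eqref{eq.cong} reads, respectively,
\begin{gather*}
-10(x^2+xy+y^2)\equiv2n+42d^2\bmod5d,\\
-14x^2\equiv2n+\tfrac{169}2d^2\bmod7d,\qquad
0\equiv2n+220d^2\bmod11d.
\end{gather*}
Their solvability is equivalent to (b), (c) and~(d), respectively. So sufficiency
follows from Lemma~\ref{lem.sufficient}(1).

Conversely, let $X$ realize $4\tA_4+\bA_2$. If $p\ne5$, then \eqref{eq.T5} and
$\det\Lambda=1$ imply that $\det R=3\cdot5^4$ is a square in~$\Q_5$, which is false.
So $p=5$, and $X$ is supersingular by (K3) and~\eqref{eq.K5}. For the other two
graphs, $\rank\NS(X)\ge21$, and $X$ is supersingular by~(K2).

By (K1), (K2) and the product formula, the quadratic space $\NS(X)\otimes\Q$ is the
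same for all supersingular surfaces over~$\Bbbk$. By Witt's theorem,
$T^q\otimes\Q\cong T\otimes\Q_q$ for all~$q$, including $q=p$. The lattices $T_q$
are maximal for all odd~$q$; for $\bA_2(5)_5$, this is because $-3$ is not a square
modulo~$5$. Hence $T_q$ represents every value of~$T^q$. By
Lemma~\ref{lem.necessary}, the congruence \eqref{eq.cong} is solvable in~$T$.
\end{proof}

\section{Proofs of the main results}\label{S.proof}

\subsection{Proof of Theorem~\ref{thm.main} and Corollary~\ref{cor.main}}
\label{proof.main}
If $nd$ is even, the theorem follows from \eqref{eq.upper} and~\eqref{eq.lower}.
Let $nd$ be odd, so that $2n>91d^2$. By Proposition~\ref{prop.A2}
and~\eqref{eq.upper}, we always have $M(2n,d)\ge21$, and $M(2n,d)=24$ if
$n\equiv d^2\bmod3$. By Propositions~\ref{prop.A4} and~\ref{prop.ss}, each of the
conditions (a)--(d) implies that $M(2n,d)\ge22$.

Let $|\Gamma|\ge22$. By Propositions~\ref{prop.hyp} and~\ref{prop.even}, the graph
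$\Gamma$ is parabolic of odd degree~$f$. We claim that $|\Gamma|=22$ if $f\ge5$.
Indeed, Lemma~\ref{lem.list} gives $(f,s)=(5,4)$, $(7,3)$ or $(11,2)$. If
$|\Gamma|\ge23$, then by~\eqref{eq.defect} there is exactly one further singular
fiber, of type $\I_4$, $\I_3$ or $\I_2$, respectively. Then $\mu\ge19$, which
contradicts Lemma~\ref{lem.Szpiro}. In particular, $|\Gamma|=24$ implies $f=3$ and
$\Gamma=8\tA_2$. This proves the corollary.

If $n\not\equiv d^2\bmod3$, then $f\ne3$ by Lemma~\ref{lem.list} and
Proposition~\ref{prop.A2}. Hence $|\Gamma|=22$, and one of (a)--(d) holds by
Lemma~\ref{lem.list} and Propositions~\ref{prop.A4} and~\ref{prop.ss}. \qed

\subsection{Proof of Theorem~\ref{thm.sharp}}\label{proof.sharp}
Consider the elliptic $K3$-surface
\[
X\colon\quad y^2+xy+t^4y=x^3,\qquad\Delta=t^{12}(1-27t^4).
\]
Its reducible fibers are a cycle $\tA_{11}=\{\Theta_0,\dots,\Theta_{11}\}$ at $t=0$
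and $\tE_6$ at $t=\infty$. The section $(0,0)$ has order~$3$. By the height formula
(see~\cite{SS}), its three multiples are disjoint. They meet $\Theta_0$, $\Theta_4$,
$\Theta_8$ and the three ends of~$\tE_6$, with the zero section $O$
meeting~$\Theta_0$.

These $12+7+3=22$ curves form the complete graph on four vertices with three extra
vertices inserted into each edge. Let $z$ be their sum with the coefficients
$\frac{11}2$ at the four trivalent vertices, $4$ at their twelve neighbors, and
$\frac72$ at the six midpoints. Then $z\cdot v=1$ for all $22$ curves, and $z^2=91$.
The four components of odd multiplicity in $\tE_6$ add up to $k$ modulo~$2$.
Therefore
\[
2z\equiv k+\sum_{j\text{ even}}\Theta_j\equiv\sum_{j\text{ odd}}\Theta_j
\bmod2\NS(X).
\]

Let $i^2=-1$. The section $(it^2,-it^2)$ is disjoint from~$O$. It meets
$\Theta_{\pm2}$, since $2y+x+t^4$ vanishes on it to order~$2$ at $t=0$. It also meets
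a non-identity component of~$\tE_6$. Its height is thus $4-\frac53-\frac43=1$. One of
its torsion translates, say~$B$, meets $\Theta_6$. By the height formula, $B$ is
disjoint from $O$ and meets the identity component of~$\tE_6$. The vector
\[
w:=B-O-2k+\tfrac12\sum_{j=1}^{11}\min(j,12-j)\,\Theta_j
\]
is orthogonal to all $22$ curves and has $w^2=-1$. Moreover,
$2w\equiv\sum_{j\text{ odd}}\Theta_j\bmod2\NS(X)$. As $d$ is odd, the class
$h:=dz+w$ is integral. We have $h^2=91d^2-1$, and all $22$ curves have degree~$d$.

Let $C$ be a section of height $\lambda\ge0$. Apply \eqref{eq.section} with $H=z$,
$f=12$, $r=17$ and $\pi(z-12C)^2=-144\lambda$. This gives $z\cdot C=1+6\lambda$.
Since $|w\cdot C|\le\sqrt\lambda$, we get $h\cdot C>0$. By Lemma~\ref{lem.ample},
$h$ is very ample. Hence $M(91d^2-1,d)\ge22$.

It remains to evaluate the formula at $2n=91d^2-1$. The integer $n$ is odd and prime
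to~$d$, so (d) fails. We have $2(n-d^2)\equiv-d^2-1\not\equiv0\bmod3$. Modulo~$5$,
neither $2n-4d^2\equiv2d^2-1$ nor $2(n+d^2)\equiv3d^2-1$ vanishes, so (a) and (b)
fail. Finally, $4n+d^2\equiv d^2-2\bmod7$, so (c) fails unless
$d\equiv\pm3\bmod7$. \qed

\begin{thebibliography}{99}

\bibitem{Degt} A.~Degtyarev, \emph{Lines on smooth polarized $K3$-surfaces},
Discrete Comput. Geom. \textbf{62} (2019), 601--648.

\bibitem{DR} A.~Degtyarev and S.~Rams, \emph{Periodic sharpness of Miyaoka's bound
for smooth rational curves}, arXiv:2512.06145.

\bibitem{Huybrechts} D.~Huybrechts, \emph{Lectures on $K3$ surfaces}, Cambridge
University Press, 2016.

\bibitem{Ito} H.~Ito, \emph{On unirationality of extremal elliptic surfaces}, Math.
Ann. \textbf{310} (1998), 717--733.

\bibitem{Jang} J.~Jang, \emph{N\'eron--Severi group preserving lifting of $K3$
surfaces and applications}, Math. Res. Lett. \textbf{22} (2015), 789--802;
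arXiv:1306.1596.

\bibitem{Miyaoka} Y.~Miyaoka, \emph{Counting lines and conics on a surface}, Publ.
Res. Inst. Math. Sci. \textbf{45} (2009), 919--923.

\bibitem{Nikulin.Kummer} V.~V.~Nikulin, \emph{On Kummer surfaces}, Izv. Akad. Nauk
SSSR Ser. Mat. \textbf{39} (1975), 278--293.

\bibitem{Nikulin} V.~V.~Nikulin, \emph{Integer symmetric bilinear forms and some of
their geometric applications}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979),
111--177.

\bibitem{OMeara} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer,
1963.

\bibitem{PS} J.~Pesenti and L.~Szpiro, \emph{In\'egalit\'e du discriminant pour les
pinceaux elliptiques \`a r\'eductions quelconques}, Compositio Math. \textbf{120}
(2000), 83--117.

\bibitem{RS24} S.~Rams and M.~Sch\"utt, \emph{$24$ rational curves on $K3$
surfaces}, Commun. Contemp. Math. \textbf{25} (2023), no.~6, 2250008.

\bibitem{RSconics} S.~Rams and M.~Sch\"utt, \emph{Miyaoka's bound for conics on $K3$
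surfaces and beyond}, arXiv:2504.00778.

\bibitem{SD} B.~Saint-Donat, \emph{Projective models of $K3$ surfaces}, Amer. J.
Math. \textbf{96} (1974), 602--639.

\bibitem{SS} M.~Sch\"utt and T.~Shioda, \emph{Mordell--Weil lattices}, Springer,
2019.

\bibitem{Shimada} I.~Shimada, \emph{Transcendental lattices and supersingular
reduction lattices of a singular $K3$ surface}, Trans. Amer. Math. Soc.
\textbf{361} (2009), 909--949.

\end{thebibliography}

\end{document}
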